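\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\MM}{\mathcal M}
\newcommand{\VV}{\mathcal V}
\newcommand{\p}{\partial}
\newcommand{\db}{\bar\partial}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}
\newcommand{\e}{\epsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title{\bf A short construction of smooth Levi-flat fillings in a Stein manifold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $M$ be a compact real submanifold of codimension two in a Stein manifold of dimension at least three. Fang, Huang, Yin and Zhou proved that $M$ bounds a Levi-flat hypersurface, smooth up to the boundary, if $M$ lies in a strongly pseudoconvex boundary, is non-minimal at its CR points, and has just two CR singular points, both elliptic. We give a shorter proof that uses neither the Huang--Yin flattening theorem nor symplectic topology. The first is replaced by the Dirichlet problem on an ellipsoid, and the second by Runge approximation on a Milnor fibre. When $M$ is of class $C^N$ with $N\ge6$, the proof shows that the filling is of class $C^{[N/2]}$ and is the hull of holomorphy of $M$.
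\end{abstract}

\section{Introduction}

Let $\MM$ be a Stein manifold of dimension $n+1\ge3$ with complex structure $J$, and let $M\subset\MM$ be a real submanifold of dimension $2n$. The space $H_q=T_qM\cap JT_qM$ has complex dimension $n-1$ or $n$. Points near which this dimension is constant are \emph{CR points}, and the others are \emph{CR singular}. A CR point is \emph{non-minimal} if it lies on a lower-dimensional submanifold of $M$ whose tangent spaces contain $H$. A CR singular point is \emph{elliptic} if, in some holomorphic coordinates $(z,w)\in\CC^n\times\CC$ centred there, $M$ is a graph
\begin{equation}\label{graph}
w=\varphi(z)=Q(z)+O(|z|^3),
\end{equation}
where $Q$ is a positive definite real quadratic form on $\CC^n=\RR^{2n}$.

The problem of filling $M$ by a Levi-flat hypersurface goes back to Bishop \cite{Bis}. For surfaces in $\CC^2$, the local regularity of the filling was studied by Kenig--Webster \cite{KW} and Huang \cite{Hu}, among others, and global fillings were constructed by Bedford--Gaveau \cite{BG} and Bedford--Klingenberg \cite{BK}. For $n\ge2$, Dolbeault--Tomassini--Zaitsev \cite{DTZ1} showed that the CR orbits of $M$ are spheres and obtained a possibly singular filling. They improved its regularity for graphs over strongly convex hypersurfaces in \cite{DTZ2}. Lebl--Noell--Ravisankar \cite{LNR2} treated real analytic CR images of boundaries in $\CC^n\times\RR$. The smooth filling theorem is due to Fang--Huang--Yin--Zhou \cite[Theorem 1.1]{FHYZ}. Our purpose is to give a simpler proof of it, in the following slightly stronger form.

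Throughout, $N\ge6$ is an integer, $\infty$ or $\omega$, and we put
\[
m=N-2,\qquad \ell=[N/2].
\]
For $N=\infty$ or $\omega$, each of $m$, $m-1$ and $\ell$ is read as $N$. In all cases $3\le\ell\le m-1$.

\begin{theorem}\label{main}
Let $\MM$ be a Stein manifold of dimension $n+1\ge3$. Suppose that
\begin{enumerate}[label={\rm(\textbf{\Alph*})}]
\item $M\subset\MM$ is a compact connected $C^N$ submanifold of dimension $2n$ with exactly two CR singular points $p_\pm$, both elliptic;
\item $M\subset\p\Omega$ for a strongly pseudoconvex domain $\Omega\Subset\MM$ with $C^2$ boundary;
\item all CR points of $M$ are non-minimal.
\end{enumerate}
Then $M$ is the boundary of a compact Levi-flat hypersurface with boundary $\wh M$, of class $C^\ell$, with these properties.
\begin{enumerate}[label={\rm(\textbf{\Roman*})}]
\item The leaves of $\wh M\setminus M$ are Stein manifolds diffeomorphic to the open ball in $\CC^n$.
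\item There is a $C^\ell$ function $t$ from $\wh M$ onto $[-1,1]$ with $t^{-1}(\pm1)=\{p_\pm\}$ whose other level sets are the closures of the leaves. In particular the leaves shrink to $p_\pm$ as $t\to\pm1$.
\item $\wh M$ is the hull of holomorphy of $M$, that is, the intersection of the pseudoconvex domains in $\MM$ containing $M$.
\end{enumerate}
No other compact $C^1$ hypersurface with boundary $M$ has its interior foliated by complex hypersurfaces.
\end{theorem}

\begin{remark}
In \cite{FHYZ} the exponent for finite $N$ is $[N/2]-2$, and (III) is proved for $N\ge10$. Connectedness of $M$ is implicit there, as (II) requires it.
\end{remark}

We divide the proof into four results, as is done in \cite{FHYZ}, but we use no statement from that paper. The first result, proved in \S2, is local.

\begin{theorem}\label{local}
Let $M$ be a $C^N$ graph \eqref{graph} whose CR points are non-minimal. There are a real function $\tau(z)=Q(z)+o(|z|^2)$ near $0$ and a function $W(t,z)$ on $\{\tau(z)\le t<\e\}$, both of class $C^\ell$, such that:
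\begin{enumerate}[label={\rm(\alph*)}]
\item $\tau$ is a $C^m$ submersion away from $0$, its level sets are strongly convex spheres, and the graphs of $\varphi$ over them are the CR orbits;
\item $W$ is holomorphic in $z$, $W(\tau(z),z)=\varphi(z)$, and $dW(0,0)=dt$.
\end{enumerate}
\end{theorem}

The corresponding argument in \cite{FHYZ} starts from the flattening theorem of Huang--Yin \cite{HY1,HY2}, and then estimates the orbits in infinitely many charts. We reverse the order. We first fill the dilated orbits, which form one smooth family passing through the ellipsoid $\{Q=1\}$. Flattening then comes from Fischer's classical observation that the Dirichlet problem on an ellipsoid preserves polynomials. Dilation was used to close up the orbits in \cite{DTZ1}, and is familiar for $n=1$; see \cite{KW,Hu} and the recent blow-up argument in \cite{GK}. Our way of differentiating leafwise extensions, and of summing their Taylor series, is close to that of Lebl--Noell--Ravisankar \cite{LNR1}, who assume $M$ to be already flat.

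\begin{example}
The exponent in Theorem \ref{local} is optimal. For the $C^N$ function $\varphi=|z|^2+|z|z_1^N$ of \cite[Example 1.5]{FHYZ} one has $W=t+\sqrt t\,z_1^N$, up to a change of the parameter $t$. The derivative $\p_t^{\ell+1}W$ has no limit at the origin of $\{|z|^2\le t\}$.
\end{example}

In the setting of Theorem \ref{main}, the CR orbits form a family of spheres $S_t$, $-1<t<1$. By the Harvey--Lawson theorem each $S_t$ bounds a variety $V_t\subset\Omega$. Put $\VV=\{(t,x):x\in V_t\cup S_t\}$. In \S3 we prove the following.

\begin{theorem}\label{open}
The set $\VV$ is closed in $(-1,1)\times\ov\Omega$. Let $(t_0,x_0)\in\VV$.
\begin{enumerate}[label={\rm(\alph*)}]
\item If $x_0\in S_{t_0}$, then near $(t_0,x_0)$ the set $\VV$ is a graph $w=W(t,z)$ over a closed side of a $C^m$ hypersurface in $\RR\times\CC^n$. Here $(z,w)$ are holomorphic coordinates, $W$ is of class $C^m$ and holomorphic in $z$, and $W_t\ne0$.
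\item If $x_0\in V_{t_0}$, then there is a $C^{m-1}$ function $f_t(x)$ near $(t_0,x_0)$, holomorphic in $x$, such that $V_t$ is the divisor of $f_t$ near $x_0$.
\end{enumerate}
\end{theorem}

This is a Harvey--Lawson theorem with a parameter, in the spirit of \cite[\S4]{DTZ1}. Its proof uses the trace formula of \cite{HL}. Since it also covers singular $V_t$, we can exclude singularities by looking at the nearby smooth leaves. The tool for this is proved in \S4.

\begin{theorem}\label{closed}
Let $X_j$ be closed complex submanifolds of dimension $n$ in a Stein manifold $\Omega$ of dimension $n+1$, with $H_n(X_j,\CC)=0$. Suppose that, on a fixed neighbourhood of $x_0\in\Omega$, $X_j$ is the divisor of a holomorphic function $f_j$, and that $f_j\to f$ uniformly with $f(x_0)=0$. Then $x_0$ is not an isolated critical point of $f$.
\end{theorem}

The idea of detecting a singularity by the homology of its Milnor fibre comes from \cite{FHYZ}. There the fibre is glued into a Liouville filling of the contact sphere, and the Eliashberg--Floer--McDuff theorem \cite{McD} gives the contradiction. Here the fibre already lies in a nearby leaf, which is known to be a ball.

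The last result, proved in \S5, concerns the hull. For the neighbourhoods we follow Forstneri\v c--Laurent-Thi\'ebaut \cite{FLT} and \cite[\S5]{FHYZ}.

\begin{theorem}\label{hull}
The set $\wh M=\{p_\pm\}\cup\bigcup_t(V_t\cup S_t)$ has a basis of Stein neighbourhoods, and it lies in every pseudoconvex domain containing $M$.
\end{theorem}

\section{Local theory: Dilation and the Dirichlet problem on an ellipsoid}

\subsection{CR orbits and two elementary lemmas}\label{orbits}

Consider an open part of $M$ consisting of non-minimal CR points, on which $H$ has rank $n-1$. Suppose that $[X,JX]\notin H$ for every nowhere vanishing local section $X$ of $H$. A submanifold as in the definition of non-minimality is tangent to $X$ and $JX$, hence to $[X,JX]$. It is therefore an integral manifold of the hyperplane field
\[
\mathcal E=H\oplus\RR[X,JX].
\]
Thus $\mathcal E$ is independent of $X$, integrable, and of class $C^m$. Its leaves are the \emph{CR orbits}.

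The first lemma is a version of \cite[\S4]{LNR1} in finite smoothness. We use Whitney's theorem \cite{Wh} freely: if the derivatives of a function up to order $k$ extend continuously to the $C^1$ boundary of its domain, then the function has local $C^k$ extensions.

\begin{lemma}\label{param}
Let $\gamma_y$ be a $C^m$ family of embedded closed curves in $\CC$, bounding discs $\Delta_y$, where $y$ ranges over an open subset of $\RR^d$. Let $G(y,\cdot)$ be continuous on $\ov{\Delta_y}$ and holomorphic on $\Delta_y$. If $G$ is of class $C^m$ on $\Gamma=\{(y,\xi):\xi\in\gamma_y\}$, then it is of class $C^m$ on $\{(y,\zeta):\zeta\in\ov{\Delta_y}\}$.
\end{lemma}

\begin{proof}
For $g$ continuous on $\Gamma$, put
\[
Cg(y,\zeta)=\frac1{2\pi i}\int_{\gamma_y}\frac{g(y,\xi)\,d\xi}{\xi-\zeta}.
\]
Call $g$ extendible if each $g(y,\cdot)$ extends continuously to $\ov{\Delta_y}$ and holomorphically to $\Delta_y$. By the jump formula, this happens exactly when $Cg=0$ outside the discs, and the extension is then $Cg$. The extension is jointly continuous. Indeed, a polynomial that approximates it on $\ov{\Delta_{y_0}}$ approximates it on the nearby curves $\gamma_y$, hence on the nearby discs.

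The forms $d\xi,dy_1,\dots,dy_d$ are a basis of the complex one-forms on $\Gamma$. So for $g\in C^k$ with $1\le k\le m$ we can write $dg=g_0\,d\xi+\sum g_j\,dy_j$ with $g_j\in C^{k-1}$. Integration by parts and Stokes' theorem give
\[
\p_\zeta Cg=Cg_0,\qquad \p_{y_j}Cg=Cg_j
\]
on both sides of $\Gamma$. Hence the $g_j$ are extendible if $g$ is. By induction, the derivatives of $G$ up to order $m$ are continuous up to $\Gamma$.

If $m=\omega$, the Cauchy integral is analytic off $\Gamma$, and $G|_\Gamma$ extends to a holomorphic function of $(y,\zeta)$ near $\Gamma$. This extension equals $G$ on the inner side of $\Gamma$, by boundary uniqueness in $\zeta$.
\end{proof}

Write $E=\{Q=1\}$ and $D_0=\{Q<1\}$. The next lemma rests on Fischer's argument; see \cite{AGV}.

\begin{lemma}\label{fischer}
Let $P$ be continuous on $\ov{D_0}$ and holomorphic on $D_0$, with $\re P(0)=0$. Suppose that $\im P$ agrees on $E$ with a real homogeneous polynomial $e$ of degree $d\ge2$. Then $P$ is a polynomial whose monomials have degrees $d,d-2,d-4,\dots$.
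\end{lemma}

\begin{proof}
Let $\mathcal P_d$ be the space of real polynomials with monomials of these degrees. The map $q\mapsto\Delta((Q-1)q)$ sends $\mathcal P_{d-2}$ to itself. It is injective by the maximum principle, hence surjective. So $e-(Q-1)q$ is harmonic for some $q\in\mathcal P_{d-2}$, and it equals $\im P$ because the boundary values agree. Now use $\p P=2i\,\p\im P$ and $P(0)=i\im P(0)$.
\end{proof}

\subsection{Filling the dilated orbits}

Let $M$ be as in Theorem \ref{local}. For small real $s\ne0$, the substitution $(z,w)=(s\zeta,s^2w')$ turns $M$ into the graph of $\varphi_s(\zeta)=s^{-2}\varphi(s\zeta)$. Put $\varphi_0=Q$. By Taylor's formula with integral remainder, $\varphi_s$ and its $\zeta$-derivatives of order at most two are $C^m$ functions of $(s,\zeta)$, also at $s=0$.

Use $\zeta$ as a coordinate on the graph, and work on the shell $\frac12<Q<2$. There $H=\ker\db\varphi_s$. For $s=0$ this is the complex tangent bundle of the ellipsoids $Q=\mathrm{const}$, so \S\ref{orbits} applies and $\mathcal E=\ker dQ$. Now $H$ and $[X,JX]$ are computed from the $2$-jet of $\varphi_s$. Hence for all small $s$ we obtain integrable hyperplane fields $\mathcal E^s$, of class $C^m$ in $(s,\zeta)$.

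Together these fields define a foliation of the $(s,\zeta)$-space. Its leaf $\{0\}\times E$ is compact and, as $n\ge2$, simply connected. By Reeb's local stability theorem \cite{CC}, such a leaf has a foliated product neighbourhood. So the leaf of $\mathcal E^s$ through a fixed point of $E$ has the form
\begin{equation}\label{leaf}
\p D_s=\{a(s,\sigma)\sigma:\sigma\in E\},\qquad a\in C^m,\quad a(0,\cdot)=1.
\end{equation}
It bounds a strongly convex domain $D_s$.

The complex tangent bundle of $\p D_s$ is $H$, so $\varphi_s$ is a CR function on $\p D_s$. By Bochner's extension theorem \cite[Ch.~IV]{Ra}, it extends to a continuous function $F(s,\cdot)$ on $\ov{D_s}$ that is holomorphic on $D_s$. A complex line that meets $D_s$ is transverse to $\p D_s$. Applying Lemma \ref{param} to families of parallel lines, we see that $F$ is of class $C^m$ on $\{(s,\zeta):\zeta\in\ov{D_s}\}$. Note that $F(0,\cdot)=1$.

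We may assume that
\begin{equation}\label{norm}
\re F(s,0)=1 .
\end{equation}
To achieve this, put $c(s)=(\re F(s,0))^{1/2}$, and replace $s$, $a$ and $F(s,\zeta)$ by $sc$, $a/c$ and $c^{-2}F(s,c\zeta)$. This only relabels the orbits, and it preserves \eqref{leaf}.

The orbits of $M$ lie over the hypersurfaces $s\,\p D_s$, $s>0$. The equation $r=s\,a(s,\sigma)$ has the solution $s=r\,b(r,\sigma)$ with $b\in C^m$ and $b(0,\cdot)=1$. Define
\[
\tau(r\sigma)=r^2b(r,\sigma)^2,\qquad W(t,z)=t\,F(\sqrt t,\,z/\sqrt t).
\]
Then Theorem \ref{local}(a) holds. Also $W$ is of class $C^m$ for $t>0$, it is holomorphic in $z$, and $W(\tau(z),z)=\varphi(z)$. It remains to study $W$ and $\tau$ at the origin.

For a $C^k$ function $h$ on a punctured neighbourhood of $0\in\CC^n$, write $h=O_k(d)$ if its derivatives of each order $j\le k$ are $O(|z|^{d-j})$. Define $o_k(d)$ in the same way. The formula for $\tau$ shows that $\tau$ is $C^1$ at $0$ and that, for finite $m$,
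\begin{equation}\label{tau}
\tau=O_m(2),\qquad |\db\tau|\ge c|z|.
\end{equation}

\subsection{The Taylor coefficients are polynomials}

For integers $0\le k\le m$ put $P_k=\frac1{k!}\p_s^kF(0,\cdot)$. These functions are holomorphic on $D_0$ and continuous on $\ov{D_0}$. We have $P_0=1$, and $\re P_k(0)=0$ for $k\ge1$ by \eqref{norm}.

\begin{lemma}\label{poly}
Each $P_k$ is a polynomial whose monomials have degrees $k+2,k,k-2,\dots$.
\end{lemma}

\begin{proof}
Let $k\ge1$, and assume the lemma for all smaller indices. Then
\begin{equation}\label{Pi}
\Pi(t,z)=\sum_{j<k}t^{1+j/2}P_j(z/\sqrt t)
\end{equation}
is a polynomial in $(t,z)$ with $\Pi(0,0)=0$ and $d\Pi(0,0)=dt$. So the equation $w=\Pi(t,z)$ has a holomorphic solution $t=g(z,w)$ near $0$, with $g_w(0,0)=1$.

Let $R=F-\sum_{j<k}s^jP_j$. On $\{0\}\times\ov{D_0}$, all derivatives of $R$ of order at most $k$ vanish except $\p_s^kR=k!P_k$. Fix $\sigma\in E$ and let $z=s\,a(s,\sigma)\sigma$. Taylor's formula for $R$ at $(0,\sigma)$ gives
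\[
\varphi(z)=\Pi(s^2,z)+s^{k+2}P_k(\sigma)+o(s^{k+2}).
\]
Applying $g(z,\cdot)$ and taking imaginary parts, we get
\[
\im g(z,\varphi(z))=s^{k+2}\im P_k(\sigma)+o(s^{k+2}).
\]
The left side is a $C^N$ function of $z$, and $k+2\le N$. Hence its Taylor terms of degree less than $k+2$ vanish, and its term of degree $k+2$ equals $\im P_k$ on $E$. Lemma \ref{fischer} completes the induction.
\end{proof}

\subsection{Regularity at the elliptic point}

\begin{proof}[Proof of Theorem \ref{local}]
It suffices to show that $W$ has a $C^\ell$ extension near $(0,0)$ with $dW(0,0)=dt$. The implicit function theorem, applied to $\re W(\tau,z)=\re\varphi(z)$, then gives $\tau\in C^\ell$.

Suppose first that $N=\omega$. Near $(0,0)$ we have $F=\sum c_{k\alpha}s^k\zeta^\alpha$ with $|c_{k\alpha}|\le C^{k+|\alpha|+1}$. By Lemma \ref{poly}, only terms with $k+2-|\alpha|=2j$, $j=0,1,2,\dots$, occur. So $\sum c_{k\alpha}t^jz^\alpha$ is a convergent power series with linear part $t$. It equals $W$ for $|z|\ll\sqrt t$, hence on the whole of each small leaf.

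The case $N=\infty$ follows from the finite cases, so let $N<\infty$. Define $\Pi$, $g$ and $R$ as in the last proof, but with the sums taken over $j\le m$. Put
\[
U(t,z)=g(z,W(t,z)),\qquad u(z)=g(z,\varphi(z))=U(\tau(z),z).
\]
Now all derivatives of $R$ up to order $m$ vanish at $s=0$. So $u=\tau+o(|z|^N)$. Since $u\in C^N$ and $\tau$ is real, it follows that
\begin{equation}\label{flat}
u=Q+O(|z|^3),\qquad u-\bar u=o_N(N).
\end{equation}
Moreover $U(s^2,0)-s^2$ is $s^2R(s,0)$ times a $C^m$ function of $s$. Since $\p_t=(2s)^{-1}\p_s$, we obtain
\begin{equation}\label{axis}
\p_t^j\big(U(t,0)-t\big)=o(t^{N/2-j}),\qquad j\le m.
\end{equation}

\emph{Step 1: the boundary values of $U_z$.} Put $\lambda(z)=U_t(\tau(z),z)$. The chain rule gives
\[
\db u=\lambda\,\db\tau,\qquad \p\bar u=\bar\lambda\,\p\tau,\qquad U_z=\p u-\lambda\,\p\tau .
\]
Let $\Delta'$ denote the trace of the complex Hessian on the hyperplane $\ker\p\bar u=\ker\p\tau$. This is a real operator, and its coefficients are $O_m(0)$ by \eqref{flat}. Applying $\p$ to the first identity gives $\Delta'u=\lambda\Delta'\tau$, and so $\Delta'\bar u=\bar\lambda\Delta'\tau$. These quantities are bounded away from zero, because $Q$ is strictly plurisubharmonic. Therefore, on the boundary $t=\tau(z)$,
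\[
U_z=\p u-\frac{\Delta'u}{\Delta'\bar u}\,\p\bar u
=\p(u-\bar u)-\frac{\Delta'(u-\bar u)}{\Delta'\bar u}\,\p\bar u=o_m(N-1).
\]

\emph{Step 2: higher derivatives.} Let $G(t,z)$ be holomorphic in $z$ and $C^1$ up to the boundary, with boundary value $h=o_k(d)$, where $1\le k\le m$. On the boundary we have $\db h=G_t\,\db\tau$ and $G_z=\p h-G_t\,\p\tau$. By \eqref{tau}, the boundary values of $G_t$ and $G_z$ are $o_{k-1}(d-2)$ and $o_{k-1}(d-1)$ respectively. Apply this repeatedly, starting with the components of $U_z$, and then use the maximum principle on each leaf. The result is
\begin{equation}\label{est}
\p_t^j\p_z^\alpha(U-t)=o\big(t^{(N-2j-|\alpha|)/2}\big)
\end{equation}
for $|\alpha|\ge1$ and $j+|\alpha|\le m$, uniformly on the leaves. The estimate also holds for $\alpha=0$ and $j\le m-1$. To see this, integrate $\p_t^jU_z$ along the segment from $0$ to $z$, whose length is $O(\sqrt t)$, and use \eqref{axis}.

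Since $\ell\le m-1$ and $2\ell\le N$, all derivatives of $U-t$ up to order $\ell$ tend to zero at the origin. The domain $\{\tau(z)\le t\}$ has $C^1$ boundary, so $U$ has a $C^\ell$ extension. The same is true of $W=\Pi(U,z)$, and $dW(0,0)=dt$.
\end{proof}

\section{Openness: The Harvey--Lawson varieties as a family}

Let $M$ be as in Theorem \ref{main}. Choose a strictly plurisubharmonic $C^2$ defining function $\rho$ for $\Omega$ on a neighbourhood of $\ov\Omega$. In this section we replace $\MM$ by the Stein manifold $\{\rho<c\}$, with $c>0$ small, and we embed it properly in some $\CC^K$.

As $\p\Omega$ contains no complex curve, $H$ has rank $n-1$ at the CR points. For a nowhere vanishing section $X$ of $H$, the form $d^c\rho=d\rho\circ J$ vanishes on $X$ and $JX$. Thus
\[
d^c\rho([X,JX])=-dd^c\rho(X,JX)\ne0.
\]
So \S\ref{orbits} applies on $M\setminus\{p_\pm\}$. The same inequality shows that, for each orbit $S$ and each $q\in S$, the complex hyperplane
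\begin{equation}\label{trans}
L_q=T_qS+JT_qS\quad\text{is transverse to }\p\Omega .
\end{equation}

We next argue as in \cite[Proposition 3.1]{DTZ1}. Reeb's global stability theorem \cite{CC,Th} concerns a transversely orientable foliation of codimension one on a compact connected manifold with nonempty boundary, tangent to the boundary. It says that if one leaf $S$ is compact and simply connected, then the foliation is the product $S\times[0,1]$. Apply this to $M$ with two small balls $\{\tau<\e\}$ around $p_\pm$ removed. The foliation is transversely orientable, since otherwise its orienting double cover would be such a product with four boundary spheres.

The space of orbits, with $p_\pm$ added, is thus a compact interval of class $C^m$. Its charts are the local first integrals and the two functions $\tau$. We identify it with $[-1,1]$ by a $C^m$ diffeomorphism; for $N=\omega$ this is possible by \cite{Gr}. We obtain a function $t$ on $M$ with $t(p_\pm)=\pm1$. Its other level sets form a $C^m$ family of spheres $S_t$.

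We use the Harvey--Lawson theorem \cite[Theorem I]{HL} in the following form. \emph{Let $S$ be a compact connected oriented $C^1$ submanifold of a Stein manifold $\MM$, of dimension $2n-1\ge3$ and CR dimension $n-1$. Then there is a unique irreducible $n$-dimensional analytic subset $V$ of $\MM\setminus S$, of finite volume and relatively compact in $\MM$, with $d[V]=\pm[S]$.}

Let $V_t$ be the variety bounded by $S_t$. The maximum principle for $\rho$ gives $V_t\subset\Omega$.

\begin{proof}[Proof of Theorem \ref{open}]
(a) Let $x_0\in S_{t_0}$. Take $-z_n$ to be the Levi polynomial of $\rho$ at $x_0$. By \eqref{trans} we can complete $z_n$ to coordinates $(z,w)$ centred at $x_0$ with $L_{x_0}=\ker dw$. Then
\begin{equation}\label{levi}
\re z_n\ge c\,(|z|^2+|w|^2)\quad\text{on $\ov\Omega$ near $x_0$.}
\end{equation}
The map $(t,z)$ embeds a neighbourhood of $x_0$ in $M$ as a $C^m$ hypersurface
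\[
\re z_n=\psi(t,z_1,\dots,z_{n-1},\im z_n).
\]
By \eqref{levi}, $\psi(t_0,\cdot)$ is strongly convex near $0$, and so is $\psi(t,\cdot)$ for $t$ near $t_0$.

Fix a small $\delta>0$, and let $C$ be the part of $\ov\Omega$ in the chart where $\re z_n<\delta$. The projection $\pi(z,w)=z$ maps $C$ properly into the half-space $\mathbb H=\{\re z_n<\delta\}$, with bounded image. For $t$ near $t_0$, it maps $S_t\cap C$ diffeomorphically onto a strongly convex hypersurface $\Gamma_t$. This hypersurface divides $\mathbb H$ into a bounded convex cap $B_t$ and an unbounded part.

Over each of the two parts, $\pi|_{V_t\cap C}$ is proper, so it is a finite branched covering or has empty domain. It is therefore empty over the unbounded part. No point of $V_t\cap C$ lies over a point $z^*\in\Gamma_t$ either. Otherwise, take a complex linear function whose real part attains its maximum on $\ov{B_t}$ only at $z^*$. By the maximum principle, a branch of $V_t$ would lie in the line $\pi^{-1}(z^*)$, which is impossible for $n\ge2$.

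Pushing forward $d[V_t]=\pm[S_t]$ now shows that there is exactly one sheet over $B_t$. So $V_t\cap C$ is the graph of a holomorphic function $W(t,\cdot)$ on $B_t$. As $V_t\cup S_t$ is compact, $W(t,\cdot)$ is continuous up to $\Gamma_t$, where its graph is $S_t\cap C$.

A complex line through $0$ that is nearly, but not exactly, tangent to $\Gamma_{t_0}$ cuts $\ov{B_{t_0}}$ in a small disc inside $\mathbb H$. Lemma \ref{param}, applied to the parallel lines, shows that $W$ is $C^m$ near $(t_0,0)$. We have $W_z(t_0,0)=0$, since $dw=0$ on $T_{x_0}S_{t_0}$. But $dw\ne0$ on $T_{x_0}M$, since $x_0$ is a CR point. Hence $W_t(t_0,0)\ne0$.

(b) Let $x_0$ be any point of $\MM\setminus S_{t_0}$, and take it as the origin of $\CC^K$. Since $\dim S_{t_0}<2n$, a generic linear map $\pi:\CC^K\to\CC^n$ has no zero on $S_{t_0}$. Choose a ball $B$ about $0$ whose closure misses $\pi(S_t)$ for all $t$ near $t_0$. Then $\pi:V_t\cap\pi^{-1}(B)\to B$ is proper, so it is a finite branched covering, possibly empty.

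Orient $S_t$ as the boundary of $V_t$. By (a), this orientation depends continuously on $t$. Let $\beta_z$ be the Bochner--Martinelli form on $\CC^n$ with pole $z$. For a holomorphic function $h$, the form $h^k\pi^*\beta_z$ is closed on $V_t\setminus\pi^{-1}(z)$. Stokes' theorem gives
\begin{equation}\label{trace}
\sum_{x\in V_t,\ \pi(x)=z}h(x)^k=\int_{S_t}h^k\,\pi^*\beta_z,\qquad z\in B,\quad k=0,1,2,\dots,
\end{equation}
where points are counted with multiplicity. The left side is holomorphic in $z$, and the right side is $C^{m-1}$ in $(t,z)$. By Newton's identities, the polynomial
\[
p_t(z,w)=\prod_{x\in V_t,\ \pi(x)=z}(w-h(x))
\]
has constant degree, and its coefficients are $C^{m-1}$ in $(t,z)$ and holomorphic in $z$.

For generic linear $\pi$ and $h$, the map $\Phi=(\pi,h)$ is a chart of $\MM$ at $x_0$, and $h$ vanishes at no point of the finite set $V_{t_0}\cap\pi^{-1}(0)$ other than $x_0$. Put $f_t=p_t\circ\Phi$, which vanishes on $V_t\cap\pi^{-1}(B)$. If $x_0\notin V_{t_0}$, then $f_{t_0}(x_0)\ne0$, so $\VV$ misses a neighbourhood of $(t_0,x_0)$. This proves that $\VV$ is closed.

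Finally let $x_0\in V_{t_0}$. Since $\VV$ is closed and $\ov\Omega$ is compact, the points of $V_t$ at which $\Phi$ is small lie in the chart, provided $t$ is near $t_0$. So the divisor of $f_t$ near $x_0$ is exactly $V_t$, with multiplicity one.
\end{proof}

\section{Closedness: Limits of hypersurfaces with no middle homology}

We recall Milnor's theorem; see \cite[\S\S6--7]{Mi}, and \cite[Chs.~2 and 5]{Lo} for holomorphic germs. \emph{Let $f$ have an isolated critical point at $0\in\CC^{n+1}$, with $f(0)=0$, and let $B$ be a small ball about $0$. Then $f^{-1}(0)$ is smooth along $\p B$ and transverse to it. For small $c\ne0$, the fibre $f^{-1}(c)\cap B$ is smooth and has the homotopy type of a bouquet of $\mu\ge1$ spheres of dimension $n$.}

\begin{proof}[Proof of Theorem \ref{closed}]
Suppose that $x_0$ is an isolated critical point of $f$. Choose a holomorphic map $\Phi:\Omega\to\CC^{n+1}$ that is a chart centred at $x_0$. Let $B$ be a small ball of radius $r$ in this chart, and put $Y=X_j\cap B$ with $j$ large.

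We first show that $Y$ is diffeomorphic to the Milnor fibre. For small $c\ne0$, consider
\[
g_\lambda=(1-\lambda)f_j+\lambda(f-c),\qquad \lambda\in\CC,\quad|\lambda|<2 .
\]
These functions are $C^1$-close to $f$ on $\ov B$, so their zero sets are smooth along $\p B$ and transverse to it. The analytic set $\{(\lambda,x):x\in B,\ g_\lambda(x)=0,\ dg_\lambda(x)=0\}$ therefore projects properly to the $\lambda$-disc. By Remmert's theorem its image is analytic. The image omits $0$ and $1$, so it is discrete. Join $0$ to $1$ by a path that avoids it. By Ehresmann's theorem, $Y$ is diffeomorphic to $f^{-1}(c)\cap B$. Hence $H^n(Y,\CC)\ne0$.

On the other hand, $Y$ is a union of components of $\{x\in X_j:|\Phi(x)|<r\}$. So it is a Stein and Runge open subset of the Stein manifold $X_j$. We now use an argument of Serre \cite{Se}; see also \cite{AN}. Every class in $H^n(Y,\CC)$ is represented by a holomorphic $n$-form. This form is a locally uniform limit of holomorphic $n$-forms on $X_j$. Those forms are closed because $\dim X_j=n$, and exact because $H_n(X_j,\CC)=0$. So all periods vanish and $H^n(Y,\CC)=0$, a contradiction.
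\end{proof}

\section{Proofs of Theorems \ref{hull} and \ref{main}}

We first show that $\wh M$ is a $C^\ell$ hypersurface with boundary satisfying (I) and (II). We use repeatedly that compact analytic subsets of $\Omega$ are finite.

\emph{The leaves are balls.} For $t$ near $\pm1$, uniqueness in the Harvey--Lawson theorem identifies $V_t$ with a graph from Theorem \ref{local}. So $V_t$ is smooth and diffeomorphic to a ball. By Theorem \ref{open}, the set of $t$ for which $V_t$ is smooth is open. Over this set, $\VV$ is a $C^{m-1}$ manifold with boundary, and $t$ is a proper submersion on it and on its boundary. Thus $\VV$ is a fibre bundle there.

Suppose that some $V_t$ is singular, and let $t_0$ be the least such $t$. Then $V_t$ is a ball for every $t<t_0$. By Theorem \ref{open}(a), the singular set of $V_{t_0}$ is compact, hence finite. At a singular point, the function $f_{t_0}$ of Theorem \ref{open}(b) has an isolated critical point. This contradicts Theorem \ref{closed}, applied to $V_t$ with $t\uparrow t_0$. So every $V_t$ is a closed submanifold of $\Omega$, hence Stein, and is diffeomorphic to a ball.

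\emph{The union of the leaves is embedded.} Add the two points $(\pm1,p_\pm)$ to $\VV$. By Theorems \ref{local} and \ref{open} and the implicit function theorem, the result is a compact $C^\ell$ manifold with boundary. Near each of its points it is a graph
\begin{equation}\label{chart}
w=W(t,z),\qquad W\in C^\ell,\quad W\text{ holomorphic in }z,
\end{equation}
and $W_t\ne0$ at the boundary points.

The projection $\VV\to\MM$ fails to be an immersion exactly where $W_t=0$. In each leaf $V_t$, this locus is compact and is locally the zero set of one holomorphic function. As $n\ge2$, it is empty. Likewise, for $t\ne t'$ the set $V_t\cap V_{t'}$ is compact and has dimension at least $n-1\ge1$ at each of its points, so it is empty.

The projection is therefore an embedding. Its image $\wh M$ is a compact $C^\ell$ Levi-flat hypersurface with boundary $M$. It satisfies (I) and (II), and it is described everywhere by \eqref{chart} with $W_t\ne0$.

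For the hull we need two lemmas. From now on $\MM$ is again the original Stein manifold, and distances refer to a fixed Hermitian metric.

\begin{lemma}\label{defining}
There is a real $C^3$ function $v$ near $\wh M$ such that $v=0$ and $dv\ne0$ on $\wh M$, and $|\p\db v|=o(\dist(\cdot,\wh M))$.
\end{lemma}

\begin{proof}
Choose a complex-valued $\kappa\in C_c^\infty(\RR)$ with $\int x^j\kappa(x)\,dx=i^j$ for $0\le j\le3$. In a chart \eqref{chart}, extend $W$ across the boundary as a $C^3$ function, and put
\[
\widetilde W(t+iy,z)=\int W(t+yx,z)\,\kappa(x)\,dx .
\]
Then $\widetilde W\in C^3$, and $\p_y^j\widetilde W=i^j\p_t^jW$ on $y=0$ for $j\le3$. So $\widetilde W$ has a holomorphic Taylor polynomial of degree three at each point of the original domain of $W$. Since $W_t\ne0$, we can solve $w=\widetilde W(\theta,z)$ for $\theta$. The function $\theta(z,w)$ is $C^3$, equals $t$ on $\wh M$, and has holomorphic $3$-jets along $\wh M$.

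A holomorphic jet is determined by its restriction to a real hypersurface. So the local functions $\theta$ have the same $3$-jets along $\wh M$, and patching them by a partition of unity preserves these jets. Take $v=\im\theta$. Then $dv\ne0$ on $\wh M$, because $d\theta$ is complex linear and nonzero there. The $C^1$ form $\p\db v$ vanishes on $\wh M$ together with its first derivatives.
\end{proof}

The next lemma is a form of the maximum principle for $q$-plurisubharmonic functions; compare \cite{HM}.

\begin{lemma}\label{max}
Let $X\subset\MM$ be a compact set containing $M$. Suppose that each point of $X\setminus M$ lies on a germ of complex $n$-manifold contained in $X$. Then $X$ lies in every pseudoconvex domain $D\supset M$.
\end{lemma}

\begin{proof}
Let $\phi_1$ be a smooth strictly plurisubharmonic exhaustion of $D$. Let $\phi_2$ be a smooth strictly plurisubharmonic function on $\MM$ with $\phi_2>\max_M\phi_1$ on $X$. Put $u=\min(\phi_1,\phi_2)$ on $D$ and $u=\phi_2$ outside $D$. This function is continuous. If $X\not\subset D$, then $u|_X$ attains its maximum at a point $x\notin M$.

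Let $\zeta$ be coordinates, centred at $x$, on a complex $n$-manifold in $X$. Expanding those $\phi_j$ that equal $u$ at $x$, we find holomorphic polynomials $h_1,h_2$, possibly equal and vanishing at $0$, such that
\[
u(x)\ge u(\zeta)\ge u(x)+\min(\re h_1,\re h_2)+c|\zeta|^2
\]
near $0$. Thus $\re h_1$ has a strict maximum at $0$ on the analytic set $\{h_1=h_2\}$. This set has dimension at least $n-1\ge1$, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hull}]
The second assertion is Lemma \ref{max} with $X=\wh M$.

For the first, we check that $\wh M$ is transverse to $\p\Omega$. At the CR points this follows from \eqref{trans}. At $p_\pm$, in the coordinates \eqref{graph}, the tangent space of $\wh M$ is $\{\im w=0\}$, and $d\rho=\re(\gamma\,dw)$ for some $\gamma\in\CC$. Applying $\p\db$ to $\rho(z,\varphi(z))=0$ at the origin gives
\[
(\re\gamma)\,\p\db Q=-\p\db\rho|_{w=0}\ne0 .
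\]
So $\re\gamma\ne0$, as required.

It follows that on a small relatively compact neighbourhood $\mathcal U$ of $\wh M$ we have $\wh M=\{v=0,\ \rho\le0\}$ and
\[
\dist(\cdot,\wh M)\le C\big(|v|+\max(\rho,0)\big).
\]
For small $\e>0$ put
\[
\Omega_\e=\{x\in\mathcal U:\ \pm v(x)+\e(\rho(x)-1)<0,\ \ \rho(x)<\e\}.
\]
This set contains $\wh M$ and lies within distance $O(\e)$ of it, so $\Omega_\e\Subset\mathcal U$. By Lemma \ref{defining}, $|\p\db v|=o(\e)$ on its closure. Hence its three defining functions are strictly plurisubharmonic there, and $\Omega_\e$ is Stein. The components of the $\Omega_\e$ that contain $\wh M$ form the required basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We have constructed $\wh M$ with (I) and (II), and Theorem \ref{hull} gives (III). For uniqueness, let $X$ be a compact $C^1$ hypersurface with boundary $M$ whose interior is foliated by complex hypersurfaces. Lemma \ref{max} and (III) give $X\subset\wh M$. Then $X\setminus M$ is nonempty, open and closed in the connected manifold $\wh M\setminus M$. Hence $X=\wh M$.
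\end{proof}

\end{document}
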